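\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Ft}{\mathbb F_2}
\newcommand{\fix}{\mathrm{Fix}\,}
\newcommand{\per}{\mathrm{Per}\,}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\edo}{\mathrm{End}}
\newcommand{\tor}{\mathrm{Tor}}
\newcommand{\rchi}{\overline{\chi}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\V}{\mathcal{V}}

\begin{document}

\title[Fixed subgroups are inert in Fuchsian groups]{Fixed subgroups are inert in Fuchsian groups and in free products of hyperbolic surface groups}
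\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finitely generated Fuchsian group, or a free product of finitely many cyclic groups and hyperbolic surface groups. We prove that the fixed subgroup of any family $\B$ of endomorphisms of $G$ is inert: $\rk(K\cap\fix\B)\leqslant\rk(K)$ for every $K\leqslant G$. For the Euler characteristic we prove an inequality summed over all fixed point classes, valid in every finitely generated free product of Fuchsian, surface and virtually polycyclic groups. Both results fail for discrete groups with reflections and for hyperbolic limit groups. We also complete the classification of the direct products of free and surface groups in which all automorphisms have compressed fixed subgroups.
\end{abstract}
\maketitle

\section{Introduction}

We write $\rk(G)$ for the least number of generators of a group $G$. A subgroup of a free group or of a surface group can have arbitrarily large rank, but subgroups defined by fixed point equations are much more constrained. In this paper we show that these constraints survive when cone points are added to the surface and when free products are taken, and we locate several places where they break down.

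Let us fix the notation and recall what is known. For a family $\B\subseteq\edo(G)$ of endomorphisms of $G$, put
 $$
\fix\B=\{g\in G\mid \beta(g)=g \text{ for all }\beta\in\B\}.
 $$
We denote by $F_r$ the free group of rank $r$, by $S_g$ the fundamental group of the closed orientable surface of genus $g$, and by $NS_k$ that of the connected sum of $k$ projective planes. The surface groups $S_g$ and $NS_k$ are called \emph{hyperbolic} when $g\geqslant2$ and $k\geqslant3$.

\begin{defn}
A subgroup $H\leqslant G$ is \emph{inert} if $\rk(K\cap H)\leqslant\rk(K)$ for all finitely generated $K\leqslant G$. It is \emph{compressed} if this holds whenever $K$ contains $H$.
\end{defn}

Bestvina--Handel~\cite{BH} proved that $\rk(\fix\phi)\leqslant r$ for $\phi\in\aut(F_r)$. Inertia was obtained by Dicks--Ventura~\cite{DV} for families of injective endomorphisms of $F_r$, and by Wu--Zhang~\cite{WZ} for families of automorphisms of hyperbolic surface groups. For arbitrary endomorphisms, compression came first.

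\begin{thm}[Martino--Ventura, \cite{MV}; Zhang--Ventura--Wu, \cite{ZVW}]\label{old compressed}
If $G$ is a finitely generated free group or a surface group, then $\fix\B$ is compressed in $G$ for every $\B\subseteq\edo(G)$.
\end{thm}

The inertia conjectures of~\cite{DV,ZVW} were later settled by means of $L^2$-homology.

\begin{thm}[Antol\'in--Jaikin-Zapirain, \cite{AJ}]\label{old inert}
If $G$ is a finitely generated free group or a surface group, then $\fix\B$ is inert in $G$ for every $\B\subseteq\edo(G)$.
\end{thm}

The key notion of~\cite{AJ} is $L^2$-independence, which also gives \emph{strong inertia}, a version of inertia summed over double cosets. Jaikin-Zapirain~\cite{J} proved that compression, inertia, strong inertia and $L^2$-independence coincide in free groups. This was extended in~\cite[Proposition~7.1]{SR} to subgroups of a surface group having smaller rank than the group, and an $L^2$ version for torsion-free virtually free-by-cyclic groups appears in~\cite{JKS}. For free products, Sykiotis~\cite{Sy} bounded the Kurosh rank of the fixed subgroup of an endomorphism that respects the factors, and Lei--Zhang~\cite{LZ} gave explicit bounds for the rank of the fixed subgroup of a single endomorphism.

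We shall work with the following groups. A \emph{cone group} is a discrete cocompact group of isometries of the hyperbolic plane that contains no reflection. Let $\PP$ be the class of free products of finitely many cone groups and virtually polycyclic groups. It contains all surface groups and all finitely generated Fuchsian groups, the non-cocompact ones being free products of cyclic groups. We write $\chi$ for the rational Euler characteristic, and $\rchi=\max\{0,-\chi\}$.

The paper is organized as follows. Section~\ref{independent} develops $L^2$-independence in the presence of torsion. In Section~\ref{free products} we prove our main result on Euler characteristics, Theorem~\ref{main chi}. It implies that, for $G\in\PP$, any $\B\subseteq\edo(G)$, $H=\fix\B$, and any finitely generated $K\leqslant G$,
\begin{equation}\label{strong}
\sum_{KgH\in K\backslash G/H}\rchi(K\cap gHg^{-1})\leqslant\rchi(K).
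\end{equation}

Section~\ref{fuchsian} contains our main result on ranks, Theorem~\ref{main rank}: \emph{the fixed subgroup of any family of endomorphisms is inert in every finitely generated Fuchsian group, and in every free product of finitely many cyclic groups and hyperbolic surface groups}. Apart from the torus and the Klein bottle, where every subgroup is inert, this contains Theorems~\ref{old compressed} and~\ref{old inert}. Its proof uses neither of them, nor the Bestvina--Handel theorem. In Section~\ref{limits} we show that both main results become false if reflections are allowed, and that they are false for hyperbolic limit groups.

Finally, Section~\ref{products} deals with direct products of free and surface groups. A list of those in which all automorphisms have compressed fixed subgroups was proposed in~\cite[Conjecture~4.11]{ZVW}. Wu--Ventura--Zhang~\cite{WVZ} found the correct list in the Euclidean case. Theorem~\ref{main products} settles the remaining, hyperbolic, case, where the list turns out to be much shorter than conjectured.

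\section{Independent subgroups}\label{independent}

A subgroup of a cone group is a cone group if its index is finite, and a free product of cyclic groups otherwise. So, by Kurosh's theorem, $\PP$ is closed under taking finitely generated subgroups. The same holds for the class $\V$ of groups having a finite index subgroup in $\PP$. All these groups are finitely presented.

Every $G\in\V$ has a finite index subgroup $G_0$ which is a free product of finitely many poly-$\Z$ groups and groups $S_g$ with $g\geqslant2$. (For $G\in\PP$, take the kernel of the map to the direct product of suitable finite quotients of the factors.) Mapping each poly-$\Z$ factor of $G_0$ to itself and each $S_g$ onto $\Z$, we find in the same way a free normal subgroup of $G_0$ with poly-$\Z$ quotient.

For a countable group $G$, let $\N(G)\subseteq\ell^2(G)\subseteq\U(G)$ be its von Neumann algebra, its Hilbert space and its algebra of affiliated operators. Let $\D(G)$ be the division closure of $\C G$ in $\U(G)$, and $I_G$ the augmentation ideal of $\C G$. We abbreviate $\otimes_{\C G}$ and $\tor^{\C G}$ to $\otimes_G$ and $\tor^G$; an unadorned $\otimes$ is over $\C$. We use the following standard facts, see~\cite[Chapters~6, 8 and~10]{Lu}.

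\begin{itemize}
\item[(U1)] The ring $\U(G)$ is the Ore localization of $\N(G)$ at its non-zero-divisors. It is von Neumann regular, so all its modules are flat, and kernels and images of maps between finitely generated projective modules are direct summands. A direct summand of $\U(G)^k$ equals $\U(G)^kp$ for an orthogonal projection $p\in M_k(\N(G))$. There is a dimension for $\U(G)$-modules, additive on short exact sequences and direct sums, with $\dim\U(G)^kp=\mathrm{tr}(p)$, and $b_i^{(2)}(G)=\dim\tor_i^G(\U(G),\C)$.
\item[(U2)] For $K\leqslant G$, induction from $\U(K)$ to $\U(G)$ is faithfully flat and preserves dimensions. The multiplication map $\U(K)\otimes_K\C G\to\U(G)$ is injective, and it is bijective if $[G:K]<\infty$.
\item[(U3)] (Linnell, \cite{Li}.) If $F$ is a free normal subgroup of $G$ and $G/F$ is poly-$\Z$, then $\D(F)$ is a skew field, and $\D(G)$ is the Ore field of fractions of the crossed product $\D(F)\otimes_F\C G$. Moreover, $\tor_1^F(\D(F),\D(F))=0$ for finitely generated free $F$ (property (P3) in~\cite{J}).
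\end{itemize}

By (U2) and (U3), $\U(A)$ is flat over $\C A$ when $A$ is virtually polycyclic. Also, an infinite subgroup of $G$ fixes no non-zero element of $\U(G)$ under right multiplication, because clearing a denominator would give an invariant vector in $\ell^2(G)$. Applying this and Poincar\'e duality to the factors of $G_0$, we get $\tor_i^G(\U(G),\C)=0$ for $G\in\V$ and $i\geqslant2$. Define
 $$
T_G(M)=\tor_1^G(\U(G),M),\qquad d(G)=\dim\U(G)\otimes_GI_G .
 $$
Then $b_1^{(2)}(G)=\rchi(G)$ and $d(G)=1-\chi(G)$ for $G\in\V$. For $K\leqslant G$ there is a natural map
 $$
T_K(M)=\tor_1^G(\U(K)\otimes_K\C G,M)\longrightarrow T_G(M),
 $$
which is bijective if the index is finite. For a $G$-set $X$, Shapiro's lemma gives
\begin{equation}\label{shapiro}
T_G(M\otimes\C[X])=\bigoplus_{x\in G\backslash X}\U(G)\otimes_{\U(G_x)}T_{G_x}(M).
\end{equation}

\begin{defn}
Let $G\in\V$, let $X$ be a non-empty $G$-set, and let $\Delta(X)$ be the kernel of the augmentation $\C[X]\to\C$. We say that $X$ is \emph{independent} if $T_G(\Delta(X))=0$ or, equivalently, if $T_G(\C[X])\to T_G(\C)$ is injective. A subgroup $H$ is \emph{independent in $G$} if $G/H$ is.
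\end{defn}

The exact sequence $0\to\C G\otimes_HI_H\to I_G\to\Delta(G/H)\to0$ shows that $H$ is independent if and only if
\begin{equation}\label{iota}
\U(G)\otimes_HI_H\longrightarrow\U(G)\otimes_GI_G
\end{equation}
is injective. This is the $L^2$-independence of~\cite{AJ}. An independent subgroup $H$ is finitely generated: $b_1^{(2)}(H)$ is finite, so $H\cap G_0$, which is a free product of finitely generated infinite groups, has finitely many factors. By~\eqref{iota}, independence is transitive and implies $d(H)\leqslant d(G)$.

We first study the passage to subgroups. The use of the embedding in (U2) for this purpose comes from~\cite{AJ,J}.

\begin{lem}\label{restriction}
Let $G\in\V$, let $K\leqslant G$ be any subgroup, and let $M$ be a submodule of a permutation $\C G$-module. Then $T_K(M)\to T_G(M)$ is injective.
\end{lem}

\begin{proof}
Replacing $G$ and $K$ by $G_0$ and $K\cap G_0$, we may assume $G=G_0$. Put $\U=\U(G)$ and $N=\U(K)\otimes_K\C G\subseteq\U$. The kernel under study is the image of
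 $$
\tor_2^G(\U/N,M)=\bigoplus_S\tor_2^S(\U/N,M),
 $$
where $S$ runs over the free factors of $G$. The $S$-summand is mapped through $\tor_1^S(N,M)$. As a $\C S$-module, $N$ is a direct sum of modules induced from the $\C[S\cap g^{-1}Kg]$-modules $\U(K)g$. These are flat if $S$ is poly-$\Z$, so such a factor contributes nothing.

If $S$ is an orientable hyperbolic surface group, then $\tor_2^S(\U/N,M)=(\U/N\otimes M)^S$ by Poincar\'e duality. An invariant tensor lies in $\U/N\otimes E$ for some finite dimensional $\C S$-submodule $E\leqslant M$. The support of $E$ is finite and $S$-invariant, so a finite index subgroup $S'\leqslant S$ acts trivially on $E$. It is therefore enough to prove that $(\U/N)^{S'}=0$.

Let $s_1,\ldots,s_m$ generate $S'$, and let $x\in\U$ satisfy $y_j:=x(s_j-1)\in N$ for all $j$. Multiplying on the left by a non-zero-divisor of $\N(K)$, we may assume $y_j\in\N(K)\otimes_K\C G$. As $S'$ is not amenable, $\Lambda=\sum_j(s_j-1)(s_j^{-1}-1)$ is invertible in $\N(G)$, by Kesten's criterion. Hence
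 $$
x=\sum_jy_j(s_j^{-1}-1)\Lambda^{-1}\in\N(G)\subseteq\ell^2(G).
 $$
Write $x_c$ for the restriction of $x$ to a coset $c\in K\backslash G$. Then $x_{cs_j}=x_cs_j$ for all but finitely many edges $(c,cs_j)$ of the Schreier graph of $S'$ acting on $K\backslash G$. Delete the exceptional edges. The norm $\|x_c\|$ is constant on each remaining component, so it vanishes on the infinite ones. A component containing no endpoint of a deleted edge is an $S'$-orbit over which $x$ is $S'$-invariant, so $x$ vanishes there too. Thus $x$ is supported on finitely many cosets. Each $x_{Kg}g^{-1}$ is the conditional expectation of $xg^{-1}$ onto $\N(K)$, and so $x\in N$.
\end{proof}

If $F$ is free on $a_1,\ldots,a_r$, then $T_F(M)$ is the kernel of the map $(\U(F)\otimes M)^r\to\U(F)\otimes M$ given on the $i$-th summand by $u\otimes m\mapsto ua_i\otimes m-u\otimes a_im$. So $T_F$ preserves injections. Each element of $T_F(M)$ involves only a finite dimensional subspace of $M$, and this gives the following observation.
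\begin{itemize}
\item[$(\dagger)$] If $\{M_j\}$ is a downward directed family of submodules of $M$ with zero intersection, and $T_F(M/M_j)=0$ for all $j$, then $T_F(M)=0$.
\end{itemize}

\begin{lem}\label{basic}
Let $G\in\V$.
\begin{itemize}
\item[(i)] An independent $G$-set is independent for every finitely generated subgroup. Conversely, a $G$-set which is independent for every finitely generated free subgroup is independent.
\item[(ii)] Non-empty invariant subsets and arbitrary products of independent $G$-sets are independent.
\item[(iii)] If all the subgroups $H_j$ are independent in $G$, and $K\leqslant G$ is finitely generated, then $K\cap\bigcap_jH_j$ is independent in $K$.
\item[(iv)] The vertex groups of a splitting of $G$ over finite groups are independent.
\end{itemize}
\end{lem}

\begin{proof}
(i) The first claim follows from Lemma~\ref{restriction}. For the converse, let $M=\Delta(X)$, and let $F$ be a free normal subgroup of $G_0$ with poly-$\Z$ quotient. A direct limit over the finitely generated subgroups of $F$ gives
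 $$
0=\tor_1^F(\D(F),M)=\tor_1^{G_0}(\D(F)\otimes_F\C G_0,M).
 $$
By (U3), $\U(G_0)$ is flat over $\D(F)\otimes_F\C G_0$. Hence $T_G(M)=T_{G_0}(M)=0$.

(ii) For an invariant subset $X'\subseteq X$, the module $\C[X']$ is a direct summand of $\C[X]$, which gives the first claim. For a product of two sets, consider
 $$
0\to\Delta(X)\otimes\C[Y]\to\Delta(X\times Y)\to\Delta(Y)\to0.
 $$
The functor $T_G$ vanishes on the left term by~\eqref{shapiro} and Lemma~\ref{restriction}, and on the right term by hypothesis. For an infinite product, use (i) and apply $(\dagger)$ to the kernels of the projections onto finite subproducts.

(iii) Apply (i) and (ii) to the $K$-orbit of the base point of $\prod_jG/H_j$.

(iv) If $V$ and $E$ are the vertex and edge sets of the Bass--Serre tree, then $\Delta(V)\simeq\C[E]$ is projective. So $V$ is independent, and (ii) applies.
\end{proof}

The next criterion is due to Jaikin-Zapirain~\cite{J} for free groups; see~\cite{JKS,SR} for other torsion-free cases. The subgroup $L$ in its proof is his $L^2$-closure. We need the criterion for groups with torsion, and we prove it directly.

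\begin{prop}\label{criterion}
Let $G\in\V$ and let $H\leqslant G$ be finitely generated. If $d(H)\leqslant d(L)$ for every finitely generated $L$ with $H\leqslant L\leqslant G$, then $H$ is independent in $G$.
\end{prop}

\begin{proof}
The cokernel $W$ of~\eqref{iota} is a finitely generated projective $\U(G)$-module. Let $c(g)\in W$ be the class of $1\otimes(g-1)$. Then $c(gh)=c(g)+gc(h)$, so $G$ acts affinely on $W$ by $w\mapsto gw+c(g)$. The orbit $X=c(G)$ of $0$ is isomorphic to $G/L$, where $L=c^{-1}(0)\geqslant H$. We claim that $X$ is independent.

The linear span $M$ of $X$ is a quotient of $I_G$, so it is a finitely generated $\C G$-submodule of some $\U(G)^k$. Right multiplication by a common denominator embeds it in $\ell^2(G)^k$. For $n\geqslant1$ put
 $$
\Delta_n=\Big\{\sum a_x[x]\in\C[X] \ \Big|\ \sum a_x\,x^{\otimes j}=0\ \text{ for }0\leqslant j<n\Big\}.
 $$
Then $\Delta_1=\Delta(X)$, and $\bigcap_n\Delta_n=0$ by polynomial interpolation. Expanding the powers $(gx+c(g))^{\otimes j}$, we see that $\Delta_n$ is a submodule, and that $\sum a_x[x]\mapsto\sum a_xx^{\otimes n}$ embeds $\Delta_n/\Delta_{n+1}$ equivariantly in $M^{\otimes n}\subseteq\ell^2(G^n)^{k^n}$.

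Let $F\leqslant G$ be finitely generated and free. Its diagonal action on $G^n$ is free, so $M^{\otimes n}$ embeds in a product of copies of $\ell^2(F)\subseteq\U(F)$, and hence in a $\D(F)$-vector space. By (U3), $T_F(\Delta_n/\Delta_{n+1})=0$. Therefore $T_F(\Delta_1/\Delta_n)=0$ for all $n$, and the claim follows from $(\dagger)$ and Lemma~\ref{basic}(i).

So $L$ is independent, and in particular finitely generated. By the definition of $L$, the modules $\U(G)\otimes_LI_L$ and $\U(G)\otimes_HI_H$ have the same image in $\U(G)\otimes_GI_G$. This image has dimension $d(L)\geqslant d(H)$. The kernel of~\eqref{iota} is thus a finitely generated projective module of dimension zero, so it is zero.
\end{proof}

\section{Fixed points in free products}\label{free products}

We treat in turn periodic points of injective endomorphisms, automorphisms of finite order, and arbitrary endomorphisms. Write $\per\beta=\bigcup_{n\geqslant1}\fix\beta^n$.

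\begin{prop}\label{periodic}
If $G\in\V$ and $\beta\in\edo(G)$ is injective, then $P=\per\beta$ is independent in $G$.
\end{prop}

\begin{proof}
Let $\xi=\sum_{i=1}^ku_i\otimes(h_i-1)\in\U(G)\otimes_PI_P$, with $h_i\in P$, have zero image in $\U(G)\otimes_GI_G$. Replacing $\beta$ by a power, which does not change $P$, we may assume that $\beta$ fixes every $h_i$. By (U1), the module of relations
 $$
Z=\Big\{(v_i)\in\U(G)^k\ \Big|\ \sum v_i\otimes(h_i-1)=0\text{ in }\U(G)\otimes_GI_G\Big\}
 $$
equals $\U(G)^kp$ for an orthogonal projection $p\in M_k(\N(G))$.

Being injective, $\beta$ extends to a trace preserving $*$-endomorphism of $\N(G)$, and then to $\U(G)$. Applying $u\otimes m\mapsto\beta(u)\otimes\beta(m)$ to a relation, we get $\beta(Z)\subseteq Z$. Hence $\beta(p)\leqslant p$. These projections have the same trace, so $\beta(p)=p$. The entries of $p$ are therefore square summable functions on $G$ which are constant along forward $\beta$-orbits. Outside $P$ these orbits are infinite. So the entries are supported on $P$, that is, $p\in M_k(\N(P))$.

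Each row $(v_i)$ of $p$ now defines an element $\sum v_i\otimes(h_i-1)$ in the kernel of $\U(P)\otimes_PI_P\to\U(G)\otimes_GI_G$. This map is injective, as one sees by comparing the exact sequence
 $$
0\to T_P(\C)\to\U(P)\otimes_PI_P\to\U(P)
 $$
with the one for $G$ and using Lemma~\ref{restriction}. So the rows of $p$ are relations already in $\U(P)\otimes_PI_P$. Since $(u_i)\in Z$ is a $\U(G)$-linear combination of them, $\xi=0$.
\end{proof}

The following lemma goes back to Nielsen's work on the circle at infinity.

\begin{lem}\label{circle}
Let $S$ be a cone group and $\beta\in\aut(S)$. If $\fix\beta$ is not virtually cyclic, then $\per\beta=\fix\beta$. If $\fix\beta$ has finite index, then $\beta=Id$.
\end{lem}

\begin{proof}
There is a homeomorphism $\partial\beta$ of the circle at infinity with $\partial\beta\circ g=\beta(g)\circ\partial\beta$ for $g\in S$. It fixes the limit set of $\fix\beta$ pointwise, and this set is infinite. A homeomorphism of the circle with three fixed points has no periodic points other than fixed points. Let $g\in\per\beta$, and let $\xi$ lie in that limit set. Then $g\xi$ is periodic, so $g\xi=\partial\beta(g\xi)=\beta(g)\xi$. The isometry $g^{-1}\beta(g)$ thus fixes three points at infinity, and is trivial. If $\fix\beta$ has finite index, then $\partial\beta=Id$, and so $\beta=Id$.
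\end{proof}

\begin{prop}\label{finite order}
If $G\in\PP$ and $\gamma\in\aut(G)$ has finite order, then $H=\fix\gamma$ is independent in $G$.
\end{prop}

\begin{proof}
If $G$ is virtually polycyclic, then $T_G=0$ and there is nothing to prove. Otherwise $G\rtimes\langle\gamma\rangle$ acts without inversions on a tree, in such a way that the edge stabilizers in $G$ are trivial and each vertex stabilizer $G_v$ is virtually polycyclic or a cone group. For a cone group the tree is a point. For a non-trivial free product it is provided by Hensel--Kielak~\cite{HK}: every finite subgroup of $\mathrm{Out}(G)$ fixes a point in the Guirardel--Levitt outer space of the Grushko decomposition of $G$.

Let $V,E$ be the vertex and edge sets of this tree. Let $V',E'$ be those of the subtree fixed by $\gamma$, which is non-empty and $H$-invariant. With coefficients in $\U=\U(G)$, there is a map of Mayer--Vietoris sequences
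 $$
\begin{array}{ccccccc}
0&\to&\bigoplus_{v\in H\backslash V'}H_1(H_v;\U)&\to&H_1(H;\U)&\to&\U\otimes_H\C[E']\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&\bigoplus_{v\in G\backslash V}H_1(G_v;\U)&\to&H_1(G;\U)&\to&\U\otimes_G\C[E].
\end{array}
 $$
We must show that the middle arrow is injective, and it suffices to do so for the outer ones. If $e,ge\in E'$, then $g^{-1}\gamma(g)$ fixes $e$, so $g\in H$. Hence the right arrow is the inclusion of a direct summand.

On the left, $H_1(H_v;\U)=0$ when $H_v$ is virtually polycyclic. At any other $v\in V'$, the group $G_v$ is a cone group, and $H_v=G_v$ by Lemma~\ref{circle}. If $v$ and $gv$ are two such vertices, then $g^{-1}\gamma(g)$ belongs to $G_v$ and centralizes it. Since $G_v$ has trivial center, $g\in H$. So the left arrow is also the inclusion of a direct summand.
\end{proof}

To handle kernels, we show that $d$ does not increase under epimorphisms.

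\begin{lem}\label{monotone}
Let $L\in\PP$ and let $f\colon L\to Q$ be a homomorphism to a countable group.
\begin{itemize}
\item[(i)] Suppose that $L$ is a cone group or a free product of cyclic groups, and that $f(L)$ is infinite. If $A_1,\ldots,A_m$ represent the conjugacy classes of maximal finite subgroups of $L$, then
 $$
\dim\U(Q)\otimes_LI_L=d(L)-\sum_{i=1}^m\Big(\frac1{|f(A_i)|}-\frac1{|A_i|}\Big).
 $$
\item[(ii)] If $f$ is onto, then $d(Q)\leqslant d(L)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) For a free product $L=\ast_iL_i$ we have $I_L=\bigoplus_i\C L\otimes_{L_i}I_{L_i}$. An infinite cyclic factor contributes $1$ to the dimension, and a finite factor $A$ contributes $1-1/|f(A)|$. This proves the formula for free products of cyclic groups.

For a cone group, choose an invariant cell structure on the plane in which all points with non-trivial stabilizer are vertices. Its chain complex $C_*$ is a projective resolution of $\C$. The complex $\U(Q)\otimes_LC_*$ has Euler characteristic $\chi(L)+\sum_i(1/|f(A_i)|-1/|A_i|)$. By transfer and Poincar\'e duality, its $H_2$ embeds in $\U(Q)^{f(L_0)}$, where $L_0$ is an orientable surface subgroup of finite index. This is zero because $f(L_0)$ is infinite. The formula follows, since $\dim\U(Q)\otimes_LI_L=1-\dim H_0+\dim H_1$.

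(ii) Write $L=\ast_iL_i$ as in the definition of $\PP$. Then $d(L)=\sum_id(L_i)$. The ideals $I_{f(L_i)}$ generate $I_Q$ as a left ideal, so $d(Q)\leqslant\sum_id(f(L_i))$. It remains to see that $d(f(L_i))\leqslant d(L_i)$. For virtually polycyclic $L_i$ this follows from the formula $d(A)=1-1/|A|$, valid for all such groups with $1/\infty=0$. For a cone group it follows from (i) if $f(L_i)$ is infinite, and from $d(f(L_i))<1<d(L_i)$ otherwise.
\end{proof}

Given $\B\subseteq\edo(G)$, let $G$ act on $G^{\B}$ by twisted conjugation, $g\cdot(x_\beta)=(gx_\beta\beta(g)^{-1})$. For a single endomorphism the orbits are the fixed point classes of Nielsen theory, compare~\cite{JWZ}. The stabilizer of $x=(x_\beta)$ is
 $$
H_x=\{g\in G\mid x_\beta\,\beta(g)\,x_\beta^{-1}=g\text{ for all }\beta\in\B\},
 $$
and the stabilizer of the constant tuple $1$ is $\fix\B$.

\begin{thm}\label{main chi}
Let $G\in\PP$ and let $\B\subseteq\edo(G)$ be any family. Then $\fix\B$ is independent in $G$. Moreover, for every finitely generated $K\leqslant G$, all the groups $K\cap H_x$ are finitely generated, and
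 $$
\sum_{x\in K\backslash G^{\B}}\rchi(K\cap H_x)\leqslant\rchi(K).
 $$
In particular, inequality~\eqref{strong} holds.
\end{thm}

\begin{proof}
We first show that $H=\fix\beta$ is independent for a single $\beta$. Suppose that $\beta$ is injective. By Proposition~\ref{periodic}, $P=\per\beta$ is independent, and so finitely generated. Hence $P\in\PP$, and $\beta|_P$ is an automorphism of finite order. By Proposition~\ref{finite order} and transitivity, $H$ is independent in $G$.

Now let $\beta$ be arbitrary. Virtually polycyclic groups are linear over $\C$, and so are finitely generated free products of complex linear groups, see~\cite[Chapter~2]{We}. Thus we may assume $G\leqslant\mathrm{GL}_N(\C)$. The representations killing $\ker\beta^n$ form a descending chain of Zariski closed subsets of $\mathrm{Hom}(G,\mathrm{GL}_N(\C))$, which must stabilize. Since $\beta^n$ belongs to the $n$-th subset, $\ker\beta^{n+1}=\ker\beta^n$ for some $n$. So $\beta$ restricts to an injective endomorphism of $R=\beta^n(G)\in\PP$, with fixed subgroup $H$. By the previous paragraph, $H$ is independent in $R$. If $L$ is finitely generated and $H\leqslant L\leqslant G$, then $H\leqslant\beta^n(L)\leqslant R$. Lemmas~\ref{basic}(iii) and~\ref{monotone}(ii) give
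 $$
d(H)\leqslant d(\beta^n(L))\leqslant d(L).
 $$
By Proposition~\ref{criterion}, $H$ is independent in $G$.

Next, we show that the set $G$ with the $\beta$-twisted action is independent. It suffices to treat the union of the orbits of finitely many points $x_1,\ldots,x_k$. We use the familiar device of adding free letters. Extend $\beta$ to an endomorphism $\beta^+$ of $G^+=G\ast F(t_1,\ldots,t_k)\in\PP$ by $t_i\mapsto t_ix_i$. Then $x_i=t_i^{-1}\cdot1$ for the $\beta^+$-twisted action. So our union is a $G$-invariant subset of $G^+\cdot1\simeq G^+/\fix\beta^+$, and it is independent by Lemma~\ref{basic}(i) and~(ii).

By the same lemma, the product $G^{\B}$ is independent for $K$, and so is each $K$-orbit in it. Thus every $K\cap H_x$ is independent in $K$; in particular $\fix\B$ is independent in $G$. The inequality follows by taking dimensions in the injection $T_K(\C[G^{\B}])\to T_K(\C)$ and using~\eqref{shapiro}. Keeping only the terms with $x\in G\cdot1$ gives~\eqref{strong}.
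\end{proof}

\section{Fixed points in Fuchsian groups}\label{fuchsian}

In the presence of torsion the Euler characteristic does not determine the rank: $\Z$ and $\Z/2\Z\ast\Z/2\Z$ both have $\chi=0$. To pass from one to the other we shall enlarge the finite subgroups. Up to the end of the proof of Theorem~\ref{main rank}, $G$ is one of the following:
\begin{itemize}
\item[(I)] a free product of finitely many cyclic groups and hyperbolic surface groups;
\item[(II)] a cocompact Fuchsian group.
\end{itemize}
In both cases, every non-trivial finite subgroup lies in a unique maximal one, which is cyclic and equal to its normalizer. Let $\Omega$ be the set of non-trivial maximal finite subgroups, with $G$ acting by conjugation. For a finitely generated $K\leqslant G$, put
 $$
\Omega_K=\{A\in\Omega\mid K\cap A\neq1\},\qquad
\nu(K)=d(K)+\sum_{A\in K\backslash\Omega_K}\frac1{|K\cap A|}.
 $$
The groups $K\cap A$, for $A\in\Omega_K$, are the non-trivial maximal finite subgroups of $K$, so the sum is finite. If $K$ is a free product of cyclic groups, then $\nu(K)=\rk(K)$ by Grushko's theorem. Define
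 $$
\widehat G=\langle G,\ z_A\ (A\in\Omega)\mid gz_Ag^{-1}=z_{gAg^{-1}}\ (g\in G,\ A\in\Omega)\rangle.
 $$
This is a multiple HNN extension of $G$, with one stable letter $z_A$, centralizing $A$, for each conjugacy class in $\Omega$. It retracts onto $G$ by killing the letters $z_A$. In case (I) it is obtained by replacing each finite factor $A$ by $A\times\Z$, so $\widehat G\in\PP$. In case (II) the preimage of a torsion-free finite index subgroup of $G$ is a free product of surface groups and a free group, so $\widehat G\in\V$.

For a $K$-invariant subset $\Theta\subseteq\Omega_K$, let $K[\Theta]=\langle K,\ z_A\ (A\in\Theta)\rangle$, and let $\widehat K=K[\Omega_K]$. The retraction shows that $K[\Theta]\cap G=K$.

\begin{lem}\label{hat}
Let $Y\leqslant\widehat G$ be finitely generated. Then $K=Y\cap G$ is finitely generated. Let $\Theta\subseteq\Omega_K$ be $K$-invariant, with $z_A\in Y$ for all $A\in\Theta$. Then $K[\Theta]$ is independent in $Y$, and it is the HNN extension of $K$ with stable letters $z_A$ centralizing $K\cap A$, for $A\in K\backslash\Theta$. Consequently
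 $$
d(K[\Theta])=d(K)+\sum_{A\in K\backslash\Theta}\frac1{|K\cap A|}.
 $$
In particular, $d(\widehat K)=\nu(K)$ for every finitely generated $K\leqslant G$.
\end{lem}

\begin{proof}
Let $o$ be the vertex with stabilizer $G$ in the oriented Bass--Serre tree of $\widehat G$. Its stabilizer in $Y$ is $K$, which is finitely generated by Lemma~\ref{basic}(iv). The edges starting at $o$ are $e_A=(o,z_Ao)$ for $A\in\Omega$, and $e_A$ has stabilizer $A$. Two of them lie in the same $Y$-orbit exactly when they lie in the same $K$-orbit. For $A\in\Theta$, the edge $e_A$ projects to a loop modulo $Y$. So $K[\Theta]$ is the fundamental group of a subgraph of the graph of groups for $Y$, consisting of one vertex and these loops. Collapse this subgraph and apply Lemma~\ref{basic}(iv). For the last assertion, take $Y=\widehat K$.
\end{proof}

\begin{prop}\label{hat independent}
Let $\beta\in\edo(G)$ and $H=\fix\beta$. In case \emph{(II)}, assume that $H$ is not virtually cyclic. Then $\widehat H$ is independent in $\widehat G$.
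\end{prop}

\begin{proof}
Extend $\beta$ to $\widehat\beta\in\edo(\widehat G)$ as follows: $\widehat\beta(z_A)=z_{A'}$ if $1\neq\beta(A)\leqslant A'\in\Omega$, and $\widehat\beta(z_A)=1$ if $\beta(A)=1$. This respects the relations. If $A\in\Omega_H$, then $\beta(A)$ contains $H\cap A$, so $A'=A$. Thus $\widehat H\leqslant\fix\widehat\beta$.

In case (I), $Y=\fix\widehat\beta$ is independent in $\widehat G$ by Theorem~\ref{main chi}, and $Y\cap G=H$. We conclude by Lemma~\ref{hat} and transitivity.

In case (II), suppose first that $\beta(G)$ has finite index. The index is $1$, since $\chi(G)<0$ and $d(\beta(G))\leqslant d(G)$. As $G$ is Hopfian, $\beta$ and $\widehat\beta$ are automorphisms. Then $Y=\per\widehat\beta$ is independent in $\widehat G$ by Proposition~\ref{periodic}, and $Y\cap G=H$ by Lemma~\ref{circle}. We conclude as before.

Otherwise, $R=\beta(G)$ is a free product of cyclic groups. By Lemma~\ref{hat}, $\widehat R$ is a free product of finitely many finitely generated abelian groups, so $\widehat R\in\PP$. Also $\widehat\beta(\widehat G)\leqslant\widehat R$. The argument of case (I), applied to $\widehat\beta|_{\widehat R}$, shows that $\widehat H$ is independent in $\widehat R$.

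We now verify the hypothesis of Proposition~\ref{criterion}. Let $Y$ be finitely generated with $\widehat H\leqslant Y\leqslant\widehat G$. Let $L=Y\cap G$, let $\Theta$ be the set of $L$-conjugates of members of $\Omega_H$, and put $L'=L[\Theta]\leqslant Y$ and $Q=\widehat\beta(L')$. Since $\widehat H\leqslant Q\leqslant\widehat R$, we have $d(\widehat H)\leqslant d(Q)$. The HNN structure of $L'$ gives an exact sequence
 $$
0\to\C L'\otimes_LI_L\to I_{L'}\to\bigoplus_{A\in L\backslash\Theta}\C[L'/(L\cap A)]\to0.
 $$
The module $\U(Q)\otimes_{L'}I_{L'}$ maps onto $\U(Q)\otimes_QI_Q$, and $\beta(L)\geqslant H$ is infinite. So Lemmas~\ref{monotone}(i) and~\ref{hat} yield
\begin{align*}
d(Q)&\leqslant\dim\U(Q)\otimes_LI_L+\sum_{A\in L\backslash\Theta}\frac1{|\beta(L\cap A)|}\\
&\leqslant d(L)+\sum_{A\in L\backslash\Theta}\frac1{|L\cap A|}=d(L')\leqslant d(Y).
\end{align*}
Hence $d(\widehat H)\leqslant d(Y)$, as required.
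\end{proof}

\begin{thm}\label{main rank}
Let $G$ be a finitely generated Fuchsian group, or a free product of finitely many cyclic groups and hyperbolic surface groups. Then $\fix\B$ is inert in $G$ for every family $\B\subseteq\edo(G)$.
\end{thm}

\begin{proof}
The group $G$ is of type (I) or (II). Let $K\leqslant G$ be finitely generated, and put $J=K\cap\fix\B$. We may assume that $\B$ is non-empty and does not contain the identity. If $G$ is of type (II) and some $\fix\beta$ is virtually cyclic, then $J$ is cyclic or infinite dihedral, and $\rk(J)\leqslant\rk(K)$ is clear.

In all other cases, Proposition~\ref{hat independent} and Lemma~\ref{basic}(iii) show that
 $$
Y=\widehat K\cap\bigcap_{\beta\in\B}\widehat{\fix\beta}
 $$
is independent in $\widehat K$. Moreover $Y\cap G=J$ and $\widehat J\leqslant Y$. By Lemma~\ref{hat},
\begin{equation}\label{nu}
\nu(J)=d(\widehat J)\leqslant d(Y)\leqslant d(\widehat K)=\nu(K).
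\end{equation}

Suppose that $G$ is of type (I). Consider the conjugates $S$ of its surface factors for which $[S:K\cap S]<\infty$, and let $s(K)$ be their number up to $K$-conjugacy. Then $K$ is a free product of cyclic groups and $s(K)$ hyperbolic surface groups. Each of the latter satisfies $\rk=d+1$, so $\rk(K)=\nu(K)+s(K)$. The same holds for $J$. Suppose that $S$ and $kSk^{-1}$, with $k\in K$, both meet $J$ in finite index subgroups. Then, for each $\beta\in\B$, the element $k^{-1}\beta(k)$ centralizes a finite index subgroup of $S$. It is therefore trivial, and so $k\in J$. Hence $s(J)\leqslant s(K)$, and~\eqref{nu} gives $\rk(J)\leqslant\rk(K)$.

Suppose that $G$ is of type (II). Then $J$ has infinite index in $G$. This follows from Lemma~\ref{circle} if $\B$ contains an automorphism, and we saw above that all other endomorphisms have image of infinite index. So $J$ is a free product of cyclic groups, and $\rk(J)=\nu(J)$. If $K$ also has infinite index, \eqref{nu} finishes the proof.

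Otherwise $K$ has some signature $(g;n_1,\ldots,n_m)$, and $\nu(K)=2g+m-1$. By Peczynski--Rosenberger--Zieschang~\cite{PRZ}, $\rk(K)\geqslant2g+m-1$ unless the signature is $(0;2,\ldots,2,q)$ with $m$ even and $q$ odd, in which case $\rk(K)=m-2$. Only this last case remains. Each non-trivial cyclic factor of $J$ contributes at least $1/2$ to $d(J)$, and $J$ is independent in $K$ by Theorem~\ref{main chi} and Lemma~\ref{basic}(iii). Thus
 $$
\frac{\rk(J)}2\leqslant d(J)\leqslant d(K)=\frac{m-1}2-\frac1q,
 $$
and $\rk(J)\leqslant m-2=\rk(K)$.
\end{proof}

To test the hypotheses on the factors we use a standard computation.

\begin{lem}\label{normal form}
Let $A$ be a group, $\gamma\in\aut(A)$, and $a_0=1,a_1,\ldots,a_k\in A$. Assume that $a_i\gamma(g)a_j^{-1}\neq g$ for all $g\in A$ and $i\neq j$. Extend $\gamma$ to an automorphism $\phi$ of $A\ast F(t_1,\ldots,t_k)$ by $t_i\mapsto t_ia_i$. Then
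 $$
\fix\phi=C_0\ast t_1C_1t_1^{-1}\ast\cdots\ast t_kC_kt_k^{-1},\qquad C_i=\{g\in A\mid a_i\gamma(g)a_i^{-1}=g\}.
 $$
\end{lem}

\begin{proof}
Write an element as a reduced word alternating syllables $u\in A$, possibly trivial, with letters $t_l^{\pm1}$. The map $\phi$ keeps the letters and replaces $u$ by $a_i\gamma(u)a_j^{-1}$. Here $i$ is the index of the preceding letter if that letter is positive, $j$ is the index of the following letter if that letter is negative, and each index is $0$ otherwise. The new word is reduced. So the element is fixed exactly when $i=j$ and $u\in C_i$ at every syllable.
\end{proof}

\begin{cor}
Let $G=G_1\ast\cdots\ast G_n$, where $n\geqslant2$ and each $G_i$ is $\Z$ or an infinite surface group. The following are equivalent:
\begin{itemize}
\item[(a)] $\fix\B$ is inert in $G$ for every $\B\subseteq\edo(G)$;
\item[(b)] $\fix\beta$ is compressed in $G$ for every $\beta\in\edo(G)$;
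\item[(c)] no $G_i$ is the torus group or the Klein bottle group.
\end{itemize}
\end{cor}

\begin{proof}
By Theorem~\ref{main rank}, only (b)$\Rightarrow$(c) needs proof. Suppose that $G_1$ is one of these two groups, and let $z\neq1$ be central in it. The group $G_2$ retracts onto an infinite cyclic subgroup $\langle t\rangle$. Follow the retraction $G\to G_1\ast\langle t\rangle$ by the automorphism that fixes $G_1$ and sends $t$ to $tz$. By Lemma~\ref{normal form}, the fixed subgroup is $G_1\ast tG_1t^{-1}$. It has rank $4$ and lies in $G_1\ast\langle t\rangle$, which has rank $3$.
\end{proof}

\begin{rem}
Unlike Theorem~\ref{main chi}, Theorem~\ref{main rank} does not extend to all free products of Fuchsian groups. The group $A=\langle a,b,c,e\mid a^2,b^2,c^2,e^3,abce\rangle$ has rank $2$ by~\cite{PRZ}. Put $a_1=ab$, and let $\gamma$ fix $a,b$ and send $c,e$ to $a_1^{-1}ca_1,a_1^{-1}ea_1$. Then $C_0\geqslant\langle a,b\rangle$ and $C_1\geqslant\langle c,e\rangle$. By Lemma~\ref{circle} and Theorem~\ref{main rank}, $C_0$ is a free product of at most two cyclic groups, so it contains no conjugate of $e$. Thus $C_0$ and $C_1$ are not conjugate, and the hypothesis of Lemma~\ref{normal form} holds. We obtain a fixed subgroup of rank at least $4$ in $A\ast\Z$, which has rank $3$. For non-orientable cone groups with torsion we claim only Theorem~\ref{main chi}.
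\end{rem}

\section{Fixed points in groups with reflections and in limit groups}\label{limits}

Two larger classes suggest themselves: all finitely generated discrete groups of isometries of the hyperbolic plane, and limit groups. In both, the conclusions of Theorems~\ref{main chi} and~\ref{main rank} fail already for $K=G$ and a single involution.

\begin{prop}
There is a finitely generated discrete group $G$ of isometries of the hyperbolic plane, with an automorphism $\phi$ of order two, such that $\rk(\fix\phi)>\rk(G)$ and $\rchi(\fix\phi)>\rchi(G)$.
\end{prop}

\begin{proof}
For $n\geqslant3$ let $W_n=\langle x,y\mid x^n,y^n\rangle\rtimes\langle r\rangle$, where the involution $r$ inverts $x$ and $y$. We have $\rchi(W_n)=1/2-1/n$. Also $\rk(W_n)=3$, because the quotient $(\Z/n\Z)^2\rtimes\langle r\rangle$ needs three generators. Geometrically, $W_n$ is generated by the reflections in three lines, two of which are far apart and meet the third at angle $\pi/n$. Its limit set is not the whole circle, so $G=W_{15}\ast\langle t\rangle$ is also a discrete group, by ping-pong.

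Let $\phi$ send $x,y,r,t$ to $x^4,y^4,r,tr$. The map $W_{15}\to\langle r\rangle$ shows that Lemma~\ref{normal form} applies with $a_1=r$. Therefore
 $$
\fix\phi=\langle x^5,y^5,r\rangle\ast t\langle x^3,y^3,r\rangle t^{-1}\simeq W_3\ast W_5 .
 $$
This group has rank $6$ and $\rchi=44/30$, while $G$ has rank $4$ and $\rchi=43/30$.
\end{proof}

\begin{prop}
For every $N\geqslant2$ there is a hyperbolic limit group $G$, with $\rchi(G)=3$ and $\rk(G)\leqslant N+4$, having an automorphism of order two whose fixed subgroup is free of rank $2N-2$.
\end{prop}

\begin{proof}
Take two roses with petals $a,b$. Join them by $N$ flat annuli, the $i$-th one being attached to each rose along $w_i=b^iab^i$. Add an arc from the vertex of the first rose to the midpoint of its petal $a$. The resulting space $X$ is locally CAT(0) and has $\chi(X)=-3$. The group $G=\pi_1(X)$ is generated by $N+4$ elements.

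The subgroups $\langle w_i\rangle$ form a malnormal family in $F(a,b)$, so $G$ is hyperbolic by~\cite{BF}. The group $\langle a,b,t_1,\ldots,t_N\mid[t_i,w_i]\rangle$ is an iterated extension of centralizers, and so a limit group. It is the fundamental group of one rose with $N$ annuli attached. Its infinite cyclic cover given by $t_i\mapsto1$ and $a,b\mapsto0$ contains $X$ minus the arc as a subgraph of spaces. Hence $G$ is the free product of a limit group and $\Z$, and so it is a limit group.

Since each $w_i$ is a palindrome, flipping all the petals extends to an isometric involution of $X$, which reflects each annulus and fixes the added arc. Each annulus contains two fixed segments, one joining the two vertices and one joining the two midpoints of the petals $a$. So the fixed component through the vertices is a graph with $4$ vertices and $2N+1$ edges. The fixed set of the based lift to the universal cover is convex, and its stabilizer is the fixed subgroup of the induced automorphism. That subgroup is therefore the fundamental group of this graph, which is free of rank $2N-2$.
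\end{proof}

\section{Fixed points in direct products}\label{products}

Consider a direct product of finitely many finitely generated free groups and surface groups, in which all automorphisms have compressed fixed subgroups. By~\cite[Theorem~4.8]{ZVW}, its factors are either all Euclidean, a case settled in~\cite{WVZ}, or all \emph{hyperbolic}, meaning non-abelian free groups or hyperbolic surface groups. We now settle the second case.

Hyperbolic factors are residually finite $2$-groups. They have unique roots, so their fixed subgroups are closed under taking roots. Rank is additive on direct products of free and surface groups~\cite[Lemma~4.1]{ZVW}. Put $\rho(K)=\dim H_1(K;\Ft)$. Then $\rho(K)\leqslant\rk(K)$, with equality for finitely generated subgroups of a single factor. For a subgroup $A$ of a factor $S$, let $\delta(A)$ be the dimension of the kernel of $H_1(A;\Ft)\to H_1(S;\Ft)$.

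\begin{lem}\label{defect}
Let $S$ be one of $F_2$, $S_2$, $NS_3$, $NS_4$, $NS_5$, and let $A$ be the fixed subgroup of an automorphism of $S$. Then $\delta(A)\leqslant1$. If $S=NS_3$, then $\delta(A)=0$ unless $A\simeq\Z$.
\end{lem}

\begin{proof}
We may assume that $A$ is proper and not cyclic. If $S=F_2$, then $A$ has the maximal rank $2$, so it contains a primitive element by~\cite{CT}, and $\delta(A)\leqslant1$.

If $S=\pi_1(\Sigma)$, then $A=\pi_1(\Sigma')$ for a compact connected incompressible subsurface $\Sigma'$, by~\cite[Theorem~2.1]{WZ}. Let $c$ be the number of complementary components. The homology sequence of $(\Sigma,\Sigma')$ gives $\delta(A)=c-1$. No complementary component $C$ is a disc, and none is a M\"obius band because $A$ is closed under roots. So $b_C-\chi(C)\geqslant2$, where $b_C$ is the number of boundary circles of $C$. As $\chi(\Sigma')\leqslant2-\sum_Cb_C$, we get
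 $$
\rk(S)=2-\chi(\Sigma)\geqslant\sum_C\big(b_C-\chi(C)\big)\geqslant2c,
 $$
and both claims follow.
\end{proof}

\begin{lem}\label{free image}
Let $K$ be a finitely generated group which is residually a finite $2$-group. If $\pi\colon K\to F_r$ is onto and $\rho(K)\leqslant r$, then $\pi$ is an isomorphism.
\end{lem}

\begin{proof}
A section of $\pi$ is surjective on $H_1(-;\Ft)$, and hence modulo each term of the lower exponent-$2$ central series. So $\pi$ is bijective modulo each such term, and these terms intersect trivially.
\end{proof}

\begin{thm}\label{main products}
Let $G=G_1\times\cdots\times G_n$, $n\geqslant1$, be a product of hyperbolic factors. Then $\fix\phi$ is compressed in $G$ for every $\phi\in\aut(G)$ if and only if, up to reordering the factors,
\begin{itemize}
\item[(i)] $G=G_1$; or
\item[(ii)] $G=G_1\times NS_3$; or
\item[(iii)] $G=G_1\times NS_3\times NS_3$, where $G_1$ is $F_2$, $S_2$, $NS_3$, $NS_4$ or $NS_5$.
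\end{itemize}
\end{thm}

\begin{proof}
Suppose that $G$ is in the list. An automorphism $\phi$ permutes the factors. If we keep one coordinate from each cycle of this permutation, then $\fix\phi$ projects isomorphically onto a product of fixed subgroups of automorphisms of the kept factors; see~\cite[Proposition~4.4 and the proof of Theorem~4.8]{ZVW}. The list is closed under dropping factors, and projections do not increase rank. So it suffices to prove the following: if each $A_i\leqslant G_i$ is the fixed subgroup of an automorphism, and $K\leqslant G$ is finitely generated and contains $A_1\times\cdots\times A_n$, then $\rho(K)\geqslant\sum_i\rk(A_i)$.

We use induction on $n$, the case $n=1$ being given by Theorem~\ref{main rank}. Let $K_i$ be the projection of $K$ to $G_i$, and $K^i$ its projection to the product of the other factors. The surjection $H_1(K;\Ft)\to H_1(K^i;\Ft)$ kills the image of $A_i$, so
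\begin{equation}\label{strip}
\rho(K)\geqslant\rho(K^i)+\rk(A_i)-\delta(A_i).
\end{equation}
By induction we may thus assume $\delta(A_i)>0$ for all $i$. Then $A_1\neq G_1$, and $A_i\simeq\Z$ for $i\geqslant2$ by Lemma~\ref{defect}.

Let $n=2$, and suppose $\rho(K)\leqslant\rk(A_1)$. Since $\rk(A_1)\leqslant\rk(K_1)\leqslant\rho(K)$, these three numbers are equal. The group $K_1$ is free: if $G_1$ is a surface group, then $\rk(A_1)<\rk(G_1)$ by~\cite{WZ}, so $K_1$ has infinite index. By Lemma~\ref{free image}, $K\to K_1$ is injective. This is impossible, as it kills $A_2$.

Let $n=3$, and suppose $\rho(K)\leqslant\rk(A_1)+1$. By~\eqref{strip} and Lemma~\ref{defect}, $\rho(K^1)\leqslant2$. So $K_2$ and $K_3$ are free of rank at most $2$. Neither has rank $2$, by Lemma~\ref{free image} applied to $K^1$, which contains $\Z^2$. They are therefore cyclic, and equal to $A_2$ and $A_3$ by closure under roots. Hence $K=K_1\times A_2\times A_3$, and $\rho(K)=\rk(K_1)+2\geqslant\rk(A_1)+2$, a contradiction.

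\medskip

For the converse, \cite[Theorem~4.9]{ZVW} shows that at most one factor can differ from $NS_3$. A counterexample in a subproduct extends to $G$, by taking the identity on the other factors. So we have two cases to exclude: $n=4$; and $n=3$ with $G_1$ either free of rank at least $3$ or a surface group of rank at least $6$.

Each $G_j$ contains a free subgroup $E_j=\langle a,b\rangle$ of rank $2$ which is closed under roots. Indeed, take a free factor of $G_j$ if $G_j$ is free. Otherwise take a free factor of the fixed subgroup of a Dehn twist about a non-separating two-sided curve. A non-trivial commutator $w$ in a free group is not a proper power~\cite{Sch}. Hence, for every such $w$ in $E_j$, the centralizer of $w$ in $G_j$ is $\langle w\rangle$. So $\langle w\rangle$ is the fixed subgroup of an inner automorphism.

Define $f_j\colon F(p,q,r)\to E_j$ by $p\mapsto a$, $q\mapsto b$, $r\mapsto a^j$. For a set $I$ of indices, let $D_I\leqslant\prod_{j\in I}G_j$ be the image of $(f_j)_{j\in I}$. For $i\neq j$, the element $rp^{-i}$ shows that $f_j(\ker f_i)$ is a non-trivial normal subgroup of $E_j$. Two such subgroups never commute. Taking iterated commutators, we see that $D_I\cap G_j$ is a non-trivial normal subgroup of $E_j$ for each $j\in I$. Choose $k_j$ in it not commuting with $a$, and put $w_j=[a^j,k_j]\in D_I\cap G_j$.

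If $n=4$, take $I=\{1,2,3,4\}$. Then $\prod_j\langle w_j\rangle\simeq\Z^4$ is the fixed subgroup of an inner automorphism, and it lies in the $3$-generated group $D_I$.

Let $n=3$. We claim that there are an automorphism of $G_1$ with fixed subgroup $A$, a set $Y\subseteq A$ of $\rk(A)-2$ elements, and $x_1,x_2\in G_1$, such that
 $$
A\leqslant\langle Y,\ x_1Yx_1^{-1},\ x_2Yx_2^{-1}\rangle .
 $$
If $G_1$ is free, take a basis $Y\sqcup\{x_1,x_2\}$ and some $y\in Y$. Apply Lemma~\ref{normal form} to the automorphism that fixes $Y$ and sends $x_1,x_2$ to $x_1y,x_2y^2$.

If $G_1=\pi_1(\Sigma)$ has rank at least $6$, choose three disjoint two-sided curves such that cutting along them gives a connected surface $\Sigma'$. The product of the three Dehn twists, based in $\Sigma'$, has fixed subgroup $A=\pi_1(\Sigma')$. To see this, let it act on the dual Bass--Serre tree, and let $o$ be the vertex with stabilizer $\pi_1(\Sigma')$. The twist fixes the star of $o$. On the star of a neighbour $v$ it acts as a generator of the stabilizer of $[o,v]$, which moves every other edge at $v$. So its fixed subtree is the star of $o$, and its fixed subgroup stabilizes $o$. Now any five of the six boundary loops of $\Sigma'$, suitably based, are part of a basis of $A$. Such a basis contains elements $y_i$ and $y_i'=x_iy_i^{\pm1}x_i^{-1}$, for $i=1,2$ and suitable $x_i\in G_1$. Remove $y_1'$ and $y_2'$ to obtain $Y$. This proves the claim.

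Finally, take $I=\{2,3\}$ and
 $$
K=\langle\, Y\times1\times1,\ (x_1,a,a),\ (x_2,b,b),\ (1,a^2,a^3)\,\rangle .
 $$
Then $K$ contains $A$. It projects onto $D_I$, so it also contains the normal closure of $(a^2,a^3)$ in $D_I$, and hence $w_2$ and $w_3$. The fixed subgroup $A\times\langle w_2\rangle\times\langle w_3\rangle$ has rank $|Y|+4$, while $\rk(K)\leqslant|Y|+3$. So it is not compressed.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJ} Y. Antol\'in and A. Jaikin-Zapirain, ``The Hanna Neumann conjecture for surface groups'', \emph{Compos. Math.} \textbf{158} (2022), 1850--1877.

\bibitem{BF} M. Bestvina and M. Feighn, ``A combination theorem for negatively curved groups'', \emph{J. Differential Geom.} \textbf{35} (1992), 85--101.

\bibitem{BH} M. Bestvina and M. Handel, ``Train tracks and automorphisms of free groups'', \emph{Ann. of Math.} \textbf{135} (1992), 1--51.

\bibitem{CT} D. J. Collins and E. C. Turner, ``An automorphism of a free group of finite rank with maximal rank fixed point subgroup fixes a primitive element'', \emph{J. Pure Appl. Algebra} \textbf{88} (1993), 43--49.

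\bibitem{DV} W. Dicks and E. Ventura, \emph{The group fixed by a family of injective endomorphisms of a free group}, Contemp. Math. \textbf{195}, AMS (1996).

\bibitem{HK} S. Hensel and D. Kielak, ``Nielsen realisation by gluing: limit groups and free products'', \emph{Michigan Math. J.} \textbf{67} (2018), 199--223.

\bibitem{J} A. Jaikin-Zapirain, ``Free groups are $L^2$-subgroup rigid'', arXiv:2403.09515.

\bibitem{JKS} A. Jaikin-Zapirain, M. Kudlinska and P. S\'anchez-Peralta, ``Thurston norm, polytopes and splitting complexity'', arXiv:2606.31774.

\bibitem{JWZ} B. Jiang, S. Wang and Q. Zhang, ``Bounds for fixed points and fixed subgroups on surfaces and graphs'', \emph{Algebr. Geom. Topol.} \textbf{11} (2011), 2297--2318.

\bibitem{LZ} J. Lei and Q. Zhang, ``Explicit bounds for fixed subgroups of endomorphisms of free products'', arXiv:2301.00171.

\bibitem{Li} P. A. Linnell, ``Division rings and group von Neumann algebras'', \emph{Forum Math.} \textbf{5} (1993), 561--576.

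\bibitem{Lu} W. L\"uck, \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory}, Springer (2002).

\bibitem{MV} A. Martino and E. Ventura, ``Fixed subgroups are compressed in free groups'', \emph{Comm. Algebra} \textbf{32} (2004), 3921--3935.

\bibitem{PRZ} N. Peczynski, G. Rosenberger and H. Zieschang, ``\"Uber Erzeugende ebener diskontinuierlicher Gruppen'', \emph{Invent. Math.} \textbf{29} (1975), 161--180.

\bibitem{Sch} M.-P. Sch\"utzenberger, ``Sur l'\'equation $a^{2+n}=b^{2+m}c^{2+p}$ dans un groupe libre'', \emph{C. R. Acad. Sci. Paris} \textbf{248} (1959), 2435--2436.

\bibitem{SR} ``Subgroup rigidity over arbitrary fields: surface and limit groups'', preprint, arXiv:2612.32295.

\bibitem{Sy} M. Sykiotis, ``Fixed subgroups of endomorphisms of free products'', \emph{J. Algebra} \textbf{315} (2007), 274--278.

\bibitem{We} B. A. F. Wehrfritz, \emph{Infinite linear groups}, Springer (1973).

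\bibitem{WVZ} J. Wu, E. Ventura and Q. Zhang, ``Fixed subgroups in direct products of surface groups of Euclidean type'', arXiv:1812.03204.

\bibitem{WZ} J. Wu and Q. Zhang, ``The group fixed by a family of endomorphisms of a surface group'', \emph{J. Algebra} \textbf{417} (2014), 412--432.

\bibitem{ZVW} Q. Zhang, E. Ventura and J. Wu, ``Fixed subgroups are compressed in surface groups'', arXiv:1501.06723.

\end{thebibliography}
\end{document}
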